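# A short proof that measurable cut-and-choose has no learning rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brânzei and Phillips proved that in repeated cut-and-choose with arbitrary measurable pieces, every deterministic cutter has Stackelberg regret $\Omega(T/\log^2T)$ against some myopic chooser whose valuation does not depend on the horizon $T$. We give a half-page proof that uses only countable additivity and the intermediate value theorem. The same proof gives regret at least $\varepsilon_TT$ at every horizon, for any prescribed sequence $\frac14\ge\varepsilon_T\downarrow0$. We also show that this is best possible.

## 1. The theorem

### The game

Alice and Bob have probability densities $v_A,v_B$ on $[0,1]$, bounded away from $0$ and $\infty$. Write $V_i(S)=\int_Sv_i$, and write $|S|$ for Lebesgue measure.

In each of $T$ rounds, Alice partitions $[0,1]$ into two measurable pieces. Bob takes one and Alice gets the other. A deterministic strategy for Alice chooses each partition from $v_A$, the horizon $T$, and Bob's earlier choices. Bob is *myopic* if he always takes a piece $S$ with $V_B(S)\ge\frac12$. He may break ties arbitrarily.

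Alice's *Stackelberg value* is
$$u^*=\sup\{\,1-V_A(S): V_B(S)\ge\tfrac12\,\}.$$
Her regret in a round is $u^*$ minus her payoff. Her total regret $\mathrm{Reg}_A(T)$ is the sum over the $T$ rounds.

### Previous results

When Alice is limited to one cut, she can achieve regret $O(\log T)$ against a myopic Bob [2]. With a constant number $k\ge2$ of cuts, the optimal regret is $\sqrt T$ up to logarithmic factors [1]. In both cases the benchmark is the Stackelberg value for that number of cuts.

For measurable pieces, the best previous result is the following theorem, which is our subject.

> **Theorem (Brânzei and Phillips [1, Theorem 1]).** There is $T_0$ such that, for every valuation and deterministic strategy of Alice, some myopic Bob forces regret $\Omega(T/\log^2T)$ at every horizon $T\ge T_0$.

The difficulty is that one valuation for Bob must work at all horizons, although Alice may play differently at each.

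The only earlier proof we know is the original one [1, Appendices A and B]. It reduces to uniform $v_A$ and discards partitions that are far from optimal. It then converts each remaining piece into a bit vector by two mass-moving transformations, and bounds the regret by a weighted Hamming distance. Binomial estimates and a union bound produce a distant bit vector, and a Taylor expansion gives the rate.

### What is new

We prove a stronger statement without any of those steps.

> **Theorem 1.** Let $\frac14\ge\varepsilon_1\ge\varepsilon_2\ge\cdots$ tend to $0$. For every valuation and deterministic strategy of Alice, there is a density $v_B$, with $v_B/v_A\in\{\frac23,2\}$ everywhere, that has the following property. If Bob is myopic, then for every $T\ge1$ Alice's regret is at least $\varepsilon_T$ in every round of the $T$-round game.

Taking $\varepsilon_T=1/(4\log_2^2(T+1))$ gives
$$\mathrm{Reg}_A(T)\ \ge\ \frac{T}{4\log_2^2(T+1)}\qquad\text{for all }T\ge1.$$
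This is the theorem of Brânzei and Phillips, with $T_0=2$ and an absolute constant. Other choices of $\varepsilon_T$ give $\Omega(T/\log T)$, $\Omega(T/\log\log T)$, and so on.

Alice can get more than $\frac12$ only to the extent that the two players disagree about the value of the piece Bob takes. We make them agree exactly, on a final segment of the cake, about every piece she could offer at horizon $T$. The gain available on that segment is then lost to her.

Section 2 is the entire proof. Section 3 contains three complements, none of which is needed for Theorem 1. The last of them answers a question from [1].

### Credit

From [1] we keep three things: listing all the pieces Alice might offer, using a sequence of shrinking intervals, and the density ratios $2$ and $\frac23$. What differs is that we fit Bob's valuation to the cells cut out by Alice's own pieces, and then bound her payoff by the disagreement $V_B-V_A$.

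A perturbation invisible to finitely many linear measurements is the classical "fooling function" of information-based complexity [5]. Theorem 1 has the form of the arbitrarily-slow-rate theorems of statistical learning; see [4, Theorem 7.2] and [3]. No result from these sources is used in our proofs.

## 2. Proof of Theorem 1

Let $\mathcal F_n$ consist of both pieces of every partition that Alice's strategy can make in a game of horizon at most $n$, over all sequences of choices by Bob. Thus $\mathcal F_0=\emptyset$. Alice is deterministic and Bob has two options per round, so $\mathcal F_n$ is finite. It does not depend on Bob's valuation.

**Bob's valuation.** Put $x_0=0$, and for $n\ge1$ define $x_n$ by
$$V_A([x_n,1])=4\varepsilon_n.$$
Then $x_0\le x_1\le\cdots$ and $x_n\to1$. Split each interval $[x_n,x_{n+1})$ into finitely many *cells*, putting two points in the same cell when they belong to the same members of $\mathcal F_n$. Together, the cells form a countable measurable partition of $[0,1)$.

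From each cell $C$, take a leftmost part worth $\frac14V_A(C)$ to Alice. Such a part exists because $x\mapsto V_A(C\cap[0,x])$ is continuous. Let $H$ be the union of these parts, and set
$$v_B=\begin{cases}2\,v_A&\text{on }H,\\[2pt] \frac23\,v_A&\text{off }H.\end{cases}$$
The players agree on the value of every cell:
$$V_B(C)=\left(2\cdot\tfrac14+\tfrac23\cdot\tfrac34\right)V_A(C)=V_A(C).\tag{1}$$
Summing over the cells shows that $v_B$ is a probability density. Also $V_A(H)=\frac14$ and $V_B(H)=\frac12$, so $u^*\ge\frac34$.

**Alice's payoff.** Let $S\in\mathcal F_T$. Then $S\in\mathcal F_n$ for every $n\ge T$, so $S\cap[x_T,1)$ is a union of cells. By (1), it contributes nothing to $V_B(S)-V_A(S)$. Since $v_B-v_A$ equals $v_A$ on $H$ and is negative elsewhere,
$$V_B(S)-V_A(S)\ \le\ V_A\big(H\cap[0,x_T)\big)\ =\ \tfrac14(1-4\varepsilon_T)\ =\ \tfrac14-\varepsilon_T.\tag{2}$$
In any round of the $T$-round game, Bob takes some $S\in\mathcal F_T$ with $V_B(S)\ge\frac12$. Alice therefore receives
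$$1-V_A(S)\ \le\ \tfrac12+V_B(S)-V_A(S)\ \le\ \tfrac34-\varepsilon_T\ \le\ u^*-\varepsilon_T.\qquad\blacksquare$$

## 3. Complements

### 3.1 Prescribed density bounds

If $\delta\le v_A\le\Delta$, the density above satisfies $\frac23\delta\le v_B\le2\Delta$. The construction in [1] widens the bounds in the same way: once its reduction to uniform $v_A$ is undone, it too has $v_B/v_A\in\{\frac23,2\}$.

One can also keep both players within the same prescribed bounds. This requires $\delta<1<\Delta$, since otherwise no valuation other than the uniform one is allowed.

> **Proposition 2.** Let $0<\delta<1<\Delta$. There is $c=c(\delta,\Delta)>0$ such that the following holds. For every sequence $(\varepsilon_T)$ as in Theorem 1, every $v_A$ with values in $[\delta,\Delta]$, and every deterministic strategy, some myopic Bob with density in $[\delta,\Delta]$ forces $\mathrm{Reg}_A(T)\ge c\,\varepsilon_TT$ for all $T\ge1$.

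*Proof.* Choose $\gamma\in(0,\frac14)$ with $\delta\le\frac1{1+4\gamma}$ and $\frac1{1-4\gamma}\le\Delta$. Choose an integer $N$ with $(1+\gamma)^N\ge\Delta/\delta$.

Order the points of the cake by increasing $v_A$, breaking ties from left to right. This order has initial segments of every measure in $(0,1)$: take a suitable set $\{v_A<y\}$ together with a leftmost part of $\{v_A=y\}$. So we can split the cake into sets $E_0,\dots,E_{N+1}$, consecutive in this order, of measures
$$\tfrac12-2\gamma,\quad\tfrac\gamma N,\ \dots,\ \tfrac\gamma N,\quad\tfrac12+\gamma.$$
The ratios $\sup_{E_j}v_A/\inf_{E_j}v_A$ for $1\le j\le N$ have product at most $\Delta/\delta$. Hence on one of these sets $D=E_j$ we have $m\le v_A\le(1+\gamma)m$, where $m=\inf_Dv_A\ge\delta$.

Repeat the construction of Section 2 inside $D$, using Lebesgue measure and halves. That is, choose $0=x_0\le x_1\le\cdots$ with $|D\cap[x_n,1]|=4\varepsilon_n|D|$ for $n\ge1$. Split $D\cap[x_n,x_{n+1})$ into cells according to $\mathcal F_n$, and let $K$ be the union of the left halves of the cells.

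Put $H=E_0\cup\dots\cup E_{j-1}\cup K$ and $h=|H|$. Then
$$\tfrac12-2\gamma\le h\le\tfrac12-\gamma,\qquad v_A\le(1+\gamma)m\ \text{ on }H,\qquad v_A\ge m\ \text{ off }H.$$
Let $v_B=\frac1{2h}$ on $H$ and $v_B=\frac1{2(1-h)}$ off $H$. This is a probability density with values in $[\delta,\Delta]$. Since $V_B(H)=\frac12$, we have $u^*\ge1-V_A(H)$.

Suppose Bob takes $S\in\mathcal F_T$, and put $a=|S\setminus H|$ and $b=|H\setminus S|$. Each cell in $D\cap[x_T,1]$ is contained in $S$ or disjoint from it, so half of the cell lies in $S\triangle H$. Hence $a+b\ge2\varepsilon_T\gamma/N$.

The inequality $V_B(S)\ge V_B(H)$ gives $b\le\frac h{1-h}\,a\le(1-2\gamma)a$. In particular $a\ge\varepsilon_T\gamma/N$. Alice's regret in this round is therefore at least
$$V_A(S)-V_A(H)\ \ge\ ma-(1+\gamma)mb\ \ge\ \gamma ma\ \ge\ \frac{\delta\gamma^2}N\,\varepsilon_T.\qquad\blacksquare$$

### 3.2 Randomization does not help

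A randomized strategy draws a seed and then plays deterministically. As usual, its pieces depend measurably on the seed.

> **Proposition 3.** Let $(\varepsilon_T)$ be as in Theorem 1, with all terms positive. For every valuation and randomized strategy of Alice, there is a myopic Bob such that, for every $T\ge1$,
> $$\Pr\big[\mathrm{Reg}_A(T)\ge\tfrac12\varepsilon_TT\big]\ge1-2^{-T}.$$

*Proof.* Let $\mathcal D_k$ be the finite family of unions of half-open dyadic intervals of length $2^{-k}$. For every measurable $S$, the distance $\min_{S'\in\mathcal D_k}V_A(S\triangle S')$ decreases to $0$ as $k\to\infty$.

For each seed, Alice has finitely many possible pieces at horizon $T$. Their largest distance to $\mathcal D_k$ thus tends to $0$ for every seed, and hence in probability. Choose $k_1\le k_2\le\cdots$ so that, for $k=k_T$, this largest distance is at most $\varepsilon_T/2$ with probability at least $1-2^{-T}$.

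Construct $v_B$ as in Section 2, with $\mathcal D_{k_n}$ in place of $\mathcal F_n$ for $n\ge1$. Then (2) holds for every member of $\mathcal D_{k_T}$. Since $|v_B-v_A|\le v_A$, on the event above every piece $S$ that Bob takes satisfies $V_B(S)-V_A(S)\le\frac14-\frac12\varepsilon_T$. The last display of Section 2 then gives regret at least $\varepsilon_T/2$ per round. $\blacksquare$

In this version the cells are intervals. So $H$ is a countable union of intervals, as is the high-value set in [1].

### 3.3 Theorem 1 is best possible

Bob's regret is the total value he forgoes by taking the piece he values less. It is zero if he is myopic. The next proof uses the idea, found in [1], of repeating an offer until Bob cannot afford to misreport his preference.

> **Proposition 4.** Let $f(T)\ge1$ satisfy $f(T)=o(T)$. Alice has a deterministic strategy, depending only on $v_A$, $f$ and $T$, such that
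> $$\limsup_{T\to\infty}\ \mathrm{Reg}_A(T)/T\le0$$
> against every Bob who has a fixed valuation and regret $O(f(T))$.

*Proof.* Enumerate the finite unions of rational subintervals of $[0,1]$ as $S_1,S_2,\dots$. Put
$$n=\big\lceil(T/f(T))^{1/4}\big\rceil,\qquad r=\big\lceil\sqrt{Tf(T)}\,\big\rceil.$$
Then $n\to\infty$, $r/f(T)\to\infty$, and $nr=o(T)$.

Alice sorts $S_1,\dots,S_n$ by increasing $V_A$. She offers the current set against its complement until Bob has refused that set $r$ times, and then moves to the next set. If the list runs out, she plays arbitrarily.

Fix $\eta\in(0,\frac12)$. We have $u^*\ge\frac12$, since Alice can cut the cake into pieces she values equally. So there is a set $S$ with $V_B(S)\ge\frac12$ and $1-V_A(S)>u^*-\eta>0$. Enlarge $S$ slightly, and then approximate it by a finite union of rational intervals. This gives an index $j$, independent of $T$, with
$$V_B(S_j)>\tfrac12,\qquad1-V_A(S_j)>u^*-\eta.$$

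Each refusal of $S_j$ costs Bob the positive constant $2V_B(S_j)-1$. For large $T$ we have $j\le n$, and Bob cannot afford $r$ such refusals. So Alice never moves past $S_j$.

Whenever Bob accepts the current set, Alice therefore receives more than $u^*-\eta$. He refuses in at most $nr$ rounds. Thus $\mathrm{Reg}_A(T)\le\eta T+nr$ for all large $T$, and $\eta$ was arbitrary. $\blacksquare$

In particular, Theorem 1 fails for every sequence $\varepsilon_T$ with a positive limit.

Brânzei and Phillips ask whether the optimal regret against a myopic Bob is $\Theta(T)$ or $o(T)$ [1, Discussion]. When Bob's valuation is fixed independently of $T$, as in their theorem, Proposition 4 shows that it is $o(T)$. Theorem 1 shows that no particular sublinear rate can be guaranteed. If instead Bob's valuation may depend on $T$, the regret is linear, as they observe. Indeed, taking $\varepsilon_n=\frac14$ for $n\le T$ and $\varepsilon_n=0$ afterwards gives regret at least $T/4$.

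They also ask whether a Bob with sublinear regret can force linear regret on Alice. By Proposition 4, a Bob with a fixed valuation cannot do so if Alice knows some sublinear bound on his regret. The single choice $f(T)=T/\log_2(T+1)$ covers all the budgets $cT^\alpha$ with $\alpha<1$ considered in [1].
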